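\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}[defn]{Question}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[The Chern number inequality for threefold flips]
{A short proof of the Chern number inequality for threefold flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

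\begin{abstract}
We give a short proof of J.-J.~Chen's theorem that a terminal threefold flip
increases $c_1.c_2$ and does not increase the sum of the indices in Reid's
basket. A dimension count on a general deformation replaces the classification
of extremal neighborhoods. The analogous inequalities for divisorial
contractions to curves are deduced from the Riemann--Roch formula.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program modifies a terminal threefold by flips and divisorial
contractions. Unless a divisor is contracted to a point, one expects each step
to improve the singularities. This note concerns a numerical form of that
expectation. It arose in Xie's work \cite{Xie} on the pseudo-effectivity of
$c_2$ for threefolds with nef anticanonical divisor, where a lower bound for
$c_1.c_2$ has to be carried through the program. The singularities enter by the
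following formula.

\begin{thm}[Kawamata \cite{Ka86}, Reid {\cite[10.3]{YPG}}]\label{KR}
Let $X$ be a projective terminal threefold whose basket consists of the points
$\frac1{r_i}(1,-1,b_i)$. Then
\[
24\chi(\cO_X)=c_1(X).c_2(X)+F(X),\qquad
F(X):=\sum_i\Bigl(r_i-\frac1{r_i}\Bigr).
\]
\end{thm}

Thus $c_1.c_2$ goes up under a birational map exactly when $F$ goes down. Xie
asked the following \cite[Problems 3.12, 3.13]{Xie}.

\begin{ques}\label{Qflip}
Is $F(X)\ge F(X^+)$ for every terminal threefold flip $X\dashrightarrow X^+$?
\end{ques}

\begin{ques}\label{Qdiv}
Is $F(X)\ge F(Y)$ for every divisorial contraction $X\to Y$ of a terminal
threefold that maps the exceptional divisor onto a curve?
\end{ques}

J.-J.~Chen answered Question \ref{Qflip} in \cite[Theorem 3.6]{Ch17}, and proved
the same inequality for $\Xi(X):=\sum_i r_i$. He also answered Question
\ref{Qdiv} for irreducible fibers. The published version \cite{Ch20} has the
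strict inequality for flips and answers Question \ref{Qdiv} in general. The proof
in \cite{Ch17} goes through the Koll\'ar--Mori list of extremal neighborhoods
\cite{KM92}. Individual cases need the description of the flips in \cite{KM92},
Mori's algorithm \cite{Mo02}, the factorization of \cite{CH11}, and the
classification of divisorial contractions to points.

Our purpose is to prove these inequalities with none of those tools and with no
division into cases (Theorems \ref{flip} and \ref{div}). In particular, we do not
assume the general elephant theorem. The argument gives a little more: the new
indices can be distributed among the old ones so that those assigned to $r_i$
have sum at most $r_i$.

For flips the idea is as follows. Baskets are constant in families, so we may
deform a neighborhood of the flipping curve. After a general deformation no curve
of negative expected dimension remains (Proposition \ref{generic}). This alone
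forces each connected flipping curve to pass through exactly one singular point,
a cyclic quotient of some index $r$, and produces an anticanonical surface of
type $A_{r-1}$. The flip partially resolves this surface, and the inequalities
are read off from a chain of $r-1$ curves (Proposition \ref{elephant}).

Several of the ideas have precedents. Xie used the constancy of $F$ in families
to treat flips that deform to toric flips \cite[Example 3.14]{Xie}. Deforming an
extremal neighborhood to a simpler one, and building divisors on it from local
pieces, are methods of Mori \cite{Mo88}. Hacking, Tevelev and Urz\'ua \cite{HTU}
showed by explicit equations that semistable neighborhoods with one and with two
non-Gorenstein points lie in the same families. Our dimension count is modeled on
the transversality argument for pseudoholomorphic curves \cite{MS}. Carrying an
anticanonical surface across the flip is a step of Chen's proof
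\cite[Theorem 3.2]{Ch17}; we prove the case that we need. Section \ref{secdiv}
combines Riemann--Roch with vanishing in the manner of Kawakita \cite{Kk01}, and
recovers the indices in the manner of Fletcher \cite{Fl}.

\section{Preliminaries and notations}

We work over $\bC$ and use the terminology of \cite{KM98}. The proper transform
of a curve or divisor $D$ on a model $W$ is written $D_W$. All deformations are
flat, have a smooth germ as base, and have a total space with $\bQ$-Cartier
canonical divisor. A smooth point of a surface is said to be of type $A_0$.

\subsection{Baskets}

A terminal threefold point of index $r$ is the quotient of its index one cover, an
isolated hypersurface singularity or a smooth point, by $\mu_r$. A general
equivariant perturbation of the equation gives a deformation whose nearby fibers
have only cyclic quotient singularities $\frac1{r_i}(1,-1,b_i)$, with $r_i\ge2$
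and $\gcd(b_i,r_i)=1$. Such a deformation is called a \emph{$\bQ$-smoothing}, and
these quotient points form the \emph{basket}. If $r>1$, the largest $r_i$ is $r$.
See \cite[6.1, 6.4, 10.2]{YPG}.

The basket of a threefold $X$ is the union of the baskets of its points. We write
$I(X)$ for the multiset of the indices $r_i$. It is constant under small
deformations. Indeed, a deformation of a terminal point is the quotient of an
equivariant deformation of its cover, and a further general perturbation is a
$\bQ$-smoothing of the special and the nearby fiber at once.

\begin{defn}
For finite multisets $I'$ and $I=\{r_1,\dots,r_n\}$ of integers $\ge2$, we write
$I'\preceq I$ if $I'$ splits into $n$ possibly empty blocks, the $i$-th of which
has sum at most $r_i$. We write $I'\prec I$ if also $I'\ne I$.
\end{defn}

\begin{lem}\label{order}
If $I(X')\preceq I(X)$, then $\Xi(X')\le\Xi(X)$ and $F(X')\le F(X)$. The second
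inequality is strict if and only if $I(X')\prec I(X)$.
\end{lem}

\begin{proof}
The first inequality is clear. A block $\{s_j\}$ with sum at most $r$ satisfies
$\sum s_j(1-s_j^{-2})\le r(1-r^{-2})$, with equality only for the block $\{r\}$.
\end{proof}

The next lemma is well known (cf.\ \cite[6.4]{YPG}).

\begin{lem}\label{typeA}
Let $P\in X$ be a terminal point of index $s>1$, and let $S\in|-K_X|$ be of type
$A_{n-1}$ at $P$. Then $s$ divides $n$, and the basket of $P$ consists of $n/s$
points of index $s$.
\end{lem}

\begin{proof}
On the index one cover $X^\sharp$, the preimage $S^\sharp$ of $S$ is cut out by
an eigenfunction $z$. The character of $z$ is faithful, as $S$ has order $s$ in
the local class group. The surface $S^\sharp$ is Cohen--Macaulay and smooth
outside one point, hence normal, and $S^\sharp\to S$ is a cyclic cover of degree
$s$, \'etale outside $P$. So $n=ks$ and $S^\sharp=\{xy=u^k\}$, where $\mu_s$ acts
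on $x,y,u$ with weights $1,-1,0$. Lifting $x,y,u$ to eigenfunctions, we embed
$X^\sharp$ in $\bC^4$ with an invariant equation $\phi=xy-u^k+zg$. The action on
$\bC^4$ is free outside the $u$-axis, and the smooth nearby fiber $\{\phi=t\}$
meets this axis in $k$ fixed points.
\end{proof}

\subsection{Flips in families}

A \emph{flipping germ} $f\colon X\supset C\to Y\ni Q$ is a proper morphism from a
terminal analytic threefold onto a normal germ such that $C=f^{-1}(Q)$ is a curve,
possibly reducible, $f$ is an isomorphism outside $C$, and $-K_X$ is $f$-ample.
We shrink $Y$ freely; in particular $X$ is smooth outside $C$. The flip is
written $f^+\colon X^+\supset C^+\to Y$, and $X^+$ is terminal. The
Kawamata--Viehweg vanishing theorem gives
\begin{equation}\label{van}
R^1f_*\cO_X=R^1f_*\cO_X(K_X)=0 .
\end{equation}
By the exponential sequence, $\operatorname{Pic}X\cong H^2(C,\bZ)$. So a line
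bundle on $X$ of degree zero on every component of $C$ is trivial.

\begin{thm}[{\cite[11.4, 11.7]{KM92}, \cite[1b.8.2]{Mo88}}]\label{families}
Let $f\colon X\to Y$ be a flipping germ.
\begin{enumerate}
\item For any deformation $\cX\to B$ of $X$, the morphism $f$ extends to a proper
$B$-morphism $\ff\colon\cX\to\cY$, where $\cY$ is flat over $B$ with central
fiber $Y$.
\item If $B$ is a disc, the flip $\cX^+$ of $\ff$ exists, and its fiber $X_t^+$
is the flip of $f_t\colon X_t\to Y_t$ for all small $t$.
\item Some deformation of $X$ over a disc is a $\bQ$-smoothing of every singular
point of $X$.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (1) and (3) are general deformation theory. Part (2) does not depend on the
classification of extremal neighborhoods either. The pair $(\cX,X_t)$ is plt by
inversion of adjunction, so $\cX^+$ exists \cite{Fn} and $(\cX^+,X_t^+)$ is plt.
Hence $X_t^+$ is normal with relatively ample canonical divisor, and by
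adjunction its discrepancies are at least those of $X_t$. As $X_t$ is terminal,
$X_t^+\to Y_t$ contracts no divisor.
\end{rem}

In (1), the fibers of $\ff$ have dimension at most one, and the points of $\cY$
with a one-dimensional fiber form an analytic set finite over $B$. So for small
$t$ the morphism $f_t$ consists of finitely many flipping germs and is an
isomorphism elsewhere.

\begin{lem}\label{reduce}
Let $\cX$ be a deformation of a flipping germ $X$ over a disc. Suppose that there
are arbitrarily small $t$ such that every flipping germ $Z$ of $X_t$ satisfies
$I(Z^+)\prec I(Z)$. Then $I(X^+)\prec I(X)$.
\end{lem}

\begin{proof}
We have $I(X)=I(X_t)$ and, by Theorem \ref{families}(2), $I(X^+)=I(X_t^+)$.
Taking the union over the germs $Z$ and the points outside them gives
$I(X^+)\preceq I(X)$. By Lemma \ref{order}, the relation is strict provided that
$X_t$ has at least one flipping germ.

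If this fails for arbitrarily small $t$, then $\cX$ and $\cX^+$ are isomorphic to
$\cY$ outside $Q$. On the normalized graph of $\cX\dashrightarrow\cX^+$, the
pull-backs of $K_{\cX^+}$ and $K_{\cX}$ differ by a divisor which is ample over
$\cY$, hence nonzero. Its support is three-dimensional and lies in the fiber over
$Q$. This is impossible, as that fiber is finite over $C\times C^+$.
\end{proof}

\section{Flipping contraction}

In this section we answer Question \ref{Qflip}. Call a resolution
$p\colon W\to X$ \emph{adapted} if it is an isomorphism over the smooth locus and
$p^*\cO_X(-K_X)/\text{torsion}$ is invertible. To obtain one, blow up the sheaf
$\cO_X(-K_X)$ and resolve.

\begin{defn}
A flipping germ $X\supset C$ is \emph{generic} if it has only cyclic quotient
singularities and has an adapted resolution $W$ such that
$K_W\cdot\Gamma_W\le0$ for every component $\Gamma$ of $C$.
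\end{defn}

The number $-K_W\cdot\Gamma_W$ is the expected dimension of the deformations of
$\Gamma_W$ in $W$. This suggests the following statement.

\begin{prop}\label{generic}
Let $X\supset C$ be a flipping germ with only cyclic quotient singularities.
There is a deformation of $X$ over a disc such that, for almost all $t$, every
flipping germ of $X_t$ is generic.
\end{prop}

\begin{proof}
Fix an adapted resolution $p\colon W\to X$ and put $\Theta=p_*T_W$.

\smallskip\noindent
{\bf Step 1.} \emph{Construction of a family.}
On each component of $C$ choose a small closed disc avoiding the singular points
of $X$ and of $C$. Let $C'$ be the union of these discs, $C''$ the closure of
$C\setminus C'$, and $\gamma=C'\cap C''$ the union of the boundary circles. Both
$C'$ and $C''$ have arbitrarily small Stein neighborhoods in $X$ \cite{Siu}. So
the Mayer--Vietoris map $H^0(\gamma,\Theta)\to(R^1f_*\Theta)_Q$ is surjective.
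Its target is finite-dimensional. Choose vector fields $\xi_1,\dots,\xi_k$ near
$\gamma$, with $k\ge1$, whose classes span it.

Let $B=(\bC^k,0)$. Glue neighborhoods of $C'\times\{0\}$ and $C''\times\{0\}$ in
$X\times B$ near $\gamma\times\{0\}$ by
\[
(x,t)\longmapsto\bigl(\exp(t_1\xi_1+\dots+t_k\xi_k)(x),\,t\bigr).
\]
This gives a deformation $\cX\to B$ of $X$, with contraction
$\ff\colon\cX\to\cY$. The gluing takes place where $p$ is an isomorphism, so it
also gives a resolution $\fp\colon\cW\to\cX$ which is locally
$p\times\mathrm{id}_B$. In particular every $X_t$ has only cyclic quotient
singularities, and $W_t\to X_t$ is adapted.

\smallskip\noindent
{\bf Step 2.} \emph{The sheaf $\cG=\fp_*T_{\cW}$ satisfies $R^1\ff_*\cG=0$.}
The local product structure gives an exact sequence
\[
0\to\Theta\to\cG|_X\to\cO_X^{\oplus k}\to0 ,
\]
whose connecting map sends $\partial/\partial t_i$ to the class of $\pm\xi_i$.
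By the choice of the $\xi_i$ and \eqref{van}, we get $R^1f_*(\cG|_X)=0$. The
functor $R^1\ff_*$ is right exact on coherent sheaves, because the fibers of
$\ff$ have dimension at most one. Hence $(R^1\ff_*\cG)\otimes\cO_Y=0$. By
Nakayama's lemma, $R^1\ff_*\cG=0$ after shrinking $\cY$, which we take to be
Stein. Likewise $R^1\ff_*\cO_{\cX}=0$.

\smallskip\noindent
{\bf Step 3.} \emph{The dimension count.}
Let $\Gamma\subset\cX$ be a compact irreducible curve. It is contracted by $\ff$
and lies in a single $X_t$. Right exactness gives $H^1(\cO_\Gamma)=0$, so
$\Gamma_{\cW}\cong\Gamma\cong\bP^1$. Let $N$ be the normal bundle of
$\Gamma_{\cW}$ in $\cW$. The natural map $\cG\to\fp_*N$ is surjective outside a
finite set, so Step 2 and right exactness give $H^1(N)=0$. As $N$ has rank $k+2$
and degree $-K_{W_t}\cdot\Gamma_{\cW}-2$, we obtain
\[
h^0(N)=k-K_{W_t}\cdot\Gamma_{\cW}.
\]

Now $H^0(N)$ is the tangent space at $\Gamma_{\cW}$ to the Douady space of $\cW$.
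The curves $\Gamma_{\cW}$ with $K_{W_t}\cdot\Gamma_{\cW}>0$ therefore form an
open subspace of dimension less than $k$. This subspace has a countable base
\cite{Fk}, so its image under the holomorphic map $\Gamma_{\cW}\mapsto t$ has
measure zero in $B$. By Fubini's theorem, some complex line through $0$ meets the
image in a set of measure zero. Restrict $\cX$ to this line.
\end{proof}

\begin{prop}\label{elephant}
A generic flipping germ $X\supset C$ has exactly one singular point, and
$I(X^+)\prec I(X)$.
\end{prop}

\begin{proof}
Let $p\colon W\to X$ be as in the definition of a generic germ.

\smallskip\noindent
{\bf Step 1.} \emph{Local anticanonical surfaces.}
Write a singular point $P$ as $\bC^3_{x,y,z}/\frac1r(1,-1,b)$. Sections of
$\cO_X(-K_X)$ near $P$ are the functions of the same weight as $z$. Let $T_P$ be
the divisor of a general linear combination of generators of this module. Its
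equation contains the term $z$, and can be used as the third coordinate. So $T_P$
is of type $A_{r-1}$, and $(X,T_P)$ is plt near $P$. Since $p$ is adapted, the
generators define a free linear system near $p^{-1}(P)$. Hence the proper
transform of $T_P$ misses the finite set $C_W\cap p^{-1}(P)$.

After shrinking, $T=\sum_PT_P$ is thus a divisor on $X$ with
$T_W\cap C_W=\emptyset$. The pair $(X,T)$ is plt and $K_X+T$ is Cartier, so the
discrepancies of exceptional divisors are nonnegative. For every component
$\Gamma$ of $C$ it follows that
\[
(K_X+T)\cdot\Gamma\le(K_W+T_W)\cdot\Gamma_W=K_W\cdot\Gamma_W\le0 .
\]

\smallskip\noindent
{\bf Step 2.} \emph{A global anticanonical surface.}
For each $\Gamma$, take $-(K_X+T)\cdot\Gamma$ smooth surface germs transversal to
$\Gamma$ at distinct general points. Let $S$ be the disjoint union of $T$ and all
these germs. Then $K_X+S$ is Cartier of degree zero on each $\Gamma$, so
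$K_X+S\sim0$. By \eqref{van} we have $R^1f_*\cO_X(-S)=0$, and
\[
\cO_{Y,Q}\longrightarrow\prod_{P\in S\cap C}\cO_{S,P}
\]
is surjective. A nonzero quotient of a local ring is local, and $S\cdot C>0$. So
$S\cap C$ is a single point, and $f$ maps $S$ isomorphically onto $S_Y$. In
particular $X$ has at most one singular point. Let $r$ be its index, with $r=1$
if there is none. Then $S_Y$ is of type $A_{r-1}$.

\smallskip\noindent
{\bf Step 3.} \emph{The flip.}
Put $S^+=S_{X^+}$ and let $\Omega$ be a meromorphic $3$-form with divisor $-S$ on
$X$. Its divisor on $X^+$ is $-S^+$. The discrepancies of $(X,S)$ and of
$(X^+,S^+)$ are both given by the orders of $\Omega$. So $(X^+,S^+)$ is plt, and
$S^+$ is normal \cite[5.51]{KM98}. The residue of $\Omega$ trivializes $K_{S_Y}$,
and it trivializes $K_{S^+}$ as well, since $X^+$ has isolated singularities.
Thus $S^+\to S_Y$ is crepant, and $S^+$ is obtained from the minimal resolution
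of $S_Y$ by contracting part of a chain of $r-1$ curves.

Let $l$ be the number of curves that are not contracted. As $S^+\sim-K_{X^+}$ is
negative on every component of $C^+$, it contains $C^+$. Hence $l\ge1$, so
$r\ge2$ and $I(X)=\{r\}$. The $l$ curves cut the chain into $l+1$ possibly empty
pieces, of lengths $n_0-1,\dots,n_l-1$, where
\[
n_0+\dots+n_l=r,\qquad 1\le n_j<r .
\]
The nonempty pieces give the singular points of $S^+$, of types $A_{n_j-1}$.
Every non-Gorenstein point of $X^+$ lies on $S^+$. By Lemma \ref{typeA} it is one
of these singular points, and the indices in its basket add up to the
corresponding $n_j$. Therefore $I(X^+)\prec\{r\}$.
\end{proof}

\begin{thm}\label{flip}
Let $X\dashrightarrow X^+$ be a flip of a terminal threefold. Then
$I(X^+)\prec I(X)$. In particular
\[
\Xi(X)\ge\Xi(X^+)\qquad\text{and}\qquad F(X)>F(X^+),
\]
and $c_1(X).c_2(X)<c_1(X^+).c_2(X^+)$ when $X$ is projective.
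\end{thm}

\begin{proof}
It suffices to prove $I(X^+)\prec I(X)$ for flipping germs. For generic germs
this is Proposition \ref{elephant}. By Proposition \ref{generic} and Lemma
\ref{reduce}, it follows for germs with only cyclic quotient singularities. By
Theorem \ref{families}(3) and Lemma \ref{reduce} again, it follows for all germs.
The inequalities come from Lemma \ref{order} and Theorem \ref{KR}.
\end{proof}

\section{Divisorial contraction to a curve}\label{secdiv}

In this section we answer Question \ref{Qdiv}. All threefolds are now projective,
and the fibers may be reducible.

Let $D$ be a $\bQ$-Cartier Weil divisor on a terminal threefold $X$. Near the
point that gives rise to the basket point $\frac1{r_i}(1,-1,b_i)$, we have
$D\sim d_iK_X$ for some integer $d_i$ \cite[Corollary 5.2]{Ka88}. Put
$\beta(x)=\frac12\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part.
Subtracting Reid's Riemann--Roch formula \cite[10.2]{YPG} for $D$ from that for
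$K_X+D$, and using Theorem \ref{KR}, we get
\begin{equation}\label{RR}
\chi(K_X+D)-\chi(D)=\tfrac12K_X\cdot D^2-2\chi(\cO_X)
+\sum_ir_i\,\beta\Bigl(\frac{d_ib_i}{r_i}\Bigr).
\end{equation}

\begin{thm}\label{div}
Let $f\colon X\to Y$ be a divisorial contraction of projective terminal
threefolds that maps the exceptional divisor onto a curve. Let $Q$ be a point of
this curve and $C=f^{-1}(Q)$. Compute $I$, $\Xi$ and $F$ along $C$ for $X$, and
at $Q$ for $Y$. Then $I(Y)\preceq I(X)$, and so
\[
\Xi(X)\ge\Xi(Y)\qquad\text{and}\qquad F(X)\ge F(Y).
\]
The last inequality is strict unless $X$ is Gorenstein along $C$, in which case
both sides vanish.
\end{thm}

\begin{proof}
By resolving $Y$ away from $Q$, and then the graph of the induced map away from
$C$, we may assume that $f$ is a birational morphism, unchanged near $Q$, and
that $Y\setminus Q$ and $X\setminus C$ are smooth. No divisor of $X$ maps to $Q$,
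so $L=f^*K_Y$ is an integral Weil divisor. The divisor $K_X-L$ is effective and
exceptional. Together with Kawamata--Viehweg vanishing, this gives
\[
Rf_*\cO_X(K_X+mL)=\cO_Y((m+1)K_Y)\qquad(m\in\bZ).
\]
Hence $\chi(K_X+mL)=\chi((m+1)K_Y)$, and by Serre duality $\chi(mL)=\chi(mK_Y)$,
for all $m$. Also $K_X\cdot L^2=K_Y^3$.

Write $I(X)=\{r_i\}$ and $I(Y)=\{s_j\}$. Comparing \eqref{RR} for $mL$ and for
$mK_Y$, we find
\[
\sum_ir_i\,\beta(mx_i)=\sum_js_j\,\beta(my_j)\qquad(m\in\bZ),
\]
where $x_i\in\bQ/\bZ$ has order $e_i$ dividing $r_i$, and $y_j\in\bQ/\bZ$ has
order $s_j$. If $x$ has order $e$, the mean of $12\beta(mx)$ over the multiples
$m$ of a positive integer $d$ is $g_e(d):=1-\gcd(d,e)^2/e^2$. So
\[
\sum_ir_i\,g_{e_i}=\sum_js_j\,g_{s_j}.
\]
Here $g_1=0$. The functions $g_e$ with $e\ge2$ are linearly independent, since
for $n\ge2$ the M\"obius sum $\sum_{d\mid n}\mu(n/d)g_e(d)$ is nonzero exactly
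when $n$ divides $e$. Therefore $\sum_{e_i=e}r_i=\sum_{s_j=e}s_j$ for each
$e\ge2$. In other words, $I(Y)$ is obtained from $I(X)$ by replacing $r_i$ with
$r_i/e_i$ copies of $e_i$, or deleting it if $e_i=1$. This proves
$I(Y)\preceq I(X)$.

For strictness we use the usual comparison of discrepancies (cf.\
\cite[Lemma 2.3]{Ch17}). Suppose that $I(Y)=I(X)\ne\emptyset$, with largest member
$r$. Then $Q$ has index $r$, so some divisor $E$ over $Q$ has discrepancy
$a(E,Y)=1/r$ \cite{Ka93}. Its center on $X$ lies in $C$, and hence in the support
of $K_X-L$. Thus $0<a(E,X)<1/r$. This is impossible, because every point of $X$
has index at most $r$.
\end{proof}

Summing over $Q$ gives $c_1(X).c_2(X)\le c_1(Y).c_2(Y)$, with equality exactly
when $X$ is Gorenstein along the exceptional divisor.

\end{document}
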